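\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\psif}{\psi_{\mathrm{free}}}
\newcommand{\psir}{\psi_{\mathrm{rot}}}

\title{Bose--Einstein condensation and N\'eel order\\ are not monotone in the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two spin-$1/2$ systems on a bipartite graph: the quantum XY model, which is the hard-core Bose gas at half filling, and the Heisenberg antiferromagnet. All couplings are equal, and there is neither an external field nor frustration. One therefore expects that cooling can only favor long-range order, and for the classical XY model this is a theorem of Ginibre. We prove that it is false for both quantum models, even on three-dimensional crystals. For every $k$ we construct a $\Z^3$-periodic graph on which, as the temperature decreases, the model passes at least $k$ times from long-range order to exponential decay of correlations. Up to a change of scale, the two behaviors can be prescribed on any two disjoint compact sets of inverse temperatures, inside $(1,2)$ for the XY model and inside $(1,3)$ for the antiferromagnet.
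\end{abstract}

\section{Introduction}

We consider two basic models of quantum statistical mechanics, which can be defined together. Let $F$ be a finite bipartite graph, and let $\operatorname{sgn}(u)=\pm1$ record the class of the vertex $u$. Each vertex carries a copy of $\mathbb C^2$ with Pauli matrices $\sigma^1_u,\sigma^2_u,\sigma^3_u$, numbered so that $\sigma^1$ and $\sigma^2$ are the two real ones. Fix $N\in\{2,3\}$ and an inverse temperature $\beta>0$, and set
\[
s_u:=\operatorname{sgn}(u)\,(\sigma_u^1,\dots,\sigma_u^N),\qquad
K_F:=\beta\sum_{\{u,v\}\in E(F)}s_u\cdot s_v,\qquad
\av{X}_F:=\frac{\Tr (Xe^{K_F})}{\Tr e^{K_F}}.
\]
For $N=3$ this is the \emph{Heisenberg antiferromagnet}, and $s_u$ is the staggered spin. For $N=2$, conjugating by $\sigma^3$ on one class removes the signs and gives the ferromagnetic \emph{XY model}. Equivalently, $s_u\cdot s_v=2(a_u^\dagger a_v+a_v^\dagger a_u)$ describes the hopping of hard-core bosons. Both models are invariant under a simultaneous rotation of all the $s_u$ by an element of $SO(N)$.

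A graph $\G$ is \emph{$\Z^3$-periodic} if it has bounded degree, its vertex set is the product of $\Z^3$ and a finite set, and translations are automorphisms. For large even $\ell$, let $\G_\ell$ be its quotient by $(\ell\Z)^3$. The model has \emph{long-range order} at $\beta$ if
\[
\liminf_{\ell\to\infty,\ \ell\text{ even}}\ \frac1{|V(\G_\ell)|^2}\sum_{u,v}\av{s_u\cdot s_v}_{\G_\ell}>0 .
\]
This is Bose--Einstein condensation when $N=2$, and N\'eel order when $N=3$. The model has \emph{exponential decay} at $\beta$ if $|\av{s_u\cdot s_v}_{\G_\ell}|\le Ce^{-c\operatorname{dist}(u,v)}$, with $C,c>0$ independent of $\ell,u,v$.

Exponential decay always holds at high temperature. On the cubic lattice, long-range order at low temperature is known from the works of Dyson, Lieb and Simon \cite{DLS} and of Kennedy, Lieb and Shastry \cite{KLS1,KLS2}. These results do not say that a single critical temperature separates the two regimes. For the classical XY model this is true on every graph, because Ginibre's inequality \cite{Gin} makes correlations increasing in $\beta$. The quantum XY model also satisfies correlation inequalities \cite{Gal,Suz,BLU}. They show that $\av{s^1_us^1_v}$ increases with the couplings between first components and decreases with those between second components. Since $\beta$ multiplies both, they give no information on the temperature. For the Heisenberg ferromagnet, the second Griffiths inequality is known to fail on small graphs \cite{HS}, but this concerns the change of one coupling and does not produce a second phase transition.

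The same difficulty appears in the random loop representations of these models. Bj\"ornberg and Ueltschi \cite{BU} located the transition asymptotically on regular trees of large degree. For the simpler loop models without the quantum weight, a return to the disordered phase has been excluded on such trees by Hammond \cite{Ham}, Hammond and Hegde \cite{HH}, and Betz, Ehlert, Lees and Roth \cite{BELR}.

Loss of order upon cooling, or \emph{re-entrance}, is well known when interactions compete. It occurs in exactly solved frustrated Ising models; see \cite{VLO} and, recently, \cite{ZK}. Pei \cite{Pei} gives a computer-assisted proof for the $\pm J$ Ising model on a decorated periodic lattice. It has also been predicted, by approximate methods, for bosons close to a Mott insulating phase \cite{KSP}. Our two models have no competing terms, and their classical versions satisfy all the edges at once. To our knowledge, it has been open whether their long-range order is monotone in the temperature on every graph, or at least on every periodic one. We show that it is not.

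\begin{theorem}\label{thm:main}
Let $N\in\{2,3\}$, and let $I_+$ and $I_-$ be disjoint compact subsets of $(1,N)$. There are a connected, simple, bipartite, $\Z^3$-periodic graph $\G$ and an integer $D$ such that the model on $\G$ has long-range order whenever $D\beta\in I_+$, and exponential decay whenever $D\beta\in I_-$.
\end{theorem}

\begin{remark}
Interlacing finite sets $I_\pm$ give as many phase transitions as we wish on a single graph. In particular, no correlation inequality valid on all periodic bipartite graphs can give uniqueness of the critical temperature. The degrees in $\G$ are large, and the theorem says nothing about the cubic lattice itself, where we expect a single transition.
\end{remark}

\subsection{Idea of the proof}

The starting point is due to Candellero and Stauffer \cite{CS}, who proved that first passage percolation in a hostile environment is not monotone. They build a finite \emph{tile} containing a piece with a threshold of its own. When the parameter crosses that threshold, transmission through the tile moves in the unexpected direction. They then assemble copies of the tile into a tree whose branching number is critical between the two values of the transmission. We follow this plan, with a magnetic susceptibility in place of the transmission probability. We need a different mechanism inside the tile, and a way to assemble tiles in Euclidean space.

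\paragraph{Construction of the graph.}
A tile consists of a root joined to many large complete bipartite graphs. A \emph{cell} is a complete bipartite graph $K_{D,D}$ with a tile hanging from each vertex. The graph $\G$ has a cell at each point of $\Z^3$, and neighboring cells are joined through about $\sqrt D$ of their vertices.

\paragraph{Analysis of the tile and of the cell.}
The complete bipartite graphs in a tile are mean-field magnets. While they are disordered, the root is a free quantum spin, and its normalized susceptibility is $1$. Once they order, they exert on the root a strong field of uniformly random direction. The root aligns with this field and responds as a classical unit vector in $\R^N$, with susceptibility $1/N$. The drop is a quantum effect, since in a classical $O(N)$ model a subgraph hanging from a cut vertex has no influence on the rest.

A cell is ordered when $D\beta$ times the average susceptibility of its tiles exceeds $1$. By mixing tiles with different thresholds, we make this product larger than $1$ on $I_+$ and smaller than $1$ on $I_-$.

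\paragraph{Conclusion of the proof.}
Neighboring cells interact only through an average spin, with a coupling that is large but bounded as $D\to\infty$. If the cells are ordered, reflection positivity gives long-range order. If they are not, the average spin is so small that an expansion in the coupling converges. (Reflection positivity was used to transfer mean-field and classical behavior to lattice models in \cite{BC,BCS}, by other arguments.)

\paragraph{Organization of the paper.}
Section \ref{sec:constr} constructs $\G$, states four propositions and deduces Theorem \ref{thm:main}. Section \ref{sec:tile} analyzes cells and tiles, Section \ref{sec:tune} chooses the thresholds, and Section \ref{sec:lattice} passes from one cell to the lattice.

\subsection{Gibbs states}

For a Hermitian matrix $K$, write $\rho=e^K/\Tr e^K$ and $\av{X}=\av{X}_K=\Tr(\rho X)$. We use the following standard facts; see \cite{Sim,Sim2}. For Hermitian $Y$, the Peierls--Bogoliubov inequality states that
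\begin{equation}\label{eq:PB}
\av{Y}_K\le\log\frac{\Tr e^{K+Y}}{\Tr e^K}\le\av{Y}_{K+Y}.
\end{equation}
In particular, $\Tr e^K$ is increasing in $K$. The Golden--Thompson inequality states that $\Tr e^{K+Y}\le\Tr(e^Ke^Y)$. The Dyson expansion reads
\begin{equation}\label{eq:Dyson}
\frac{\Tr(Oe^{K+Y})}{\Tr e^K}=\sum_{r\ge0}\int\Tr\bigl(O\rho^{\theta_0}Y\rho^{\theta_1}\cdots Y\rho^{\theta_r}\bigr)\,d\theta ,
\end{equation}
where the integral is over the simplex $\{\theta_i>0,\ \sum\theta_i=1\}$, of volume $1/r!$. The Schatten norms satisfy $\|\rho^\theta\|_{1/\theta}=1$, so H\"older's inequality bounds the integrand by $\|O\|\,\|Y\|^r$.

For Hermitian $X$, define
\[
(X,X):=\int_0^1\Tr(\rho^\theta X\rho^{1-\theta}X)\,d\theta,\qquad c(X):=\av{[X,[X,K]]}.
\]
When $O=1$, the term $r=2$ of \eqref{eq:Dyson} equals $(Y,Y)/2$. Hence the second derivative of $h\mapsto\log\Tr e^{K+hX}$ at $0$ is $(X-\av X,X-\av X)$. Part (i) of the next lemma is due to Harris \cite{Har}.

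\begin{lemma}\label{lem:harris}
\begin{itemize}
\item[(i)] We have $\av{X^2}\le(X,X)+c(X)/12$.
\item[(ii)] Let $X=\sum_uf_us_u^\alpha$ with real $f_u$, and let $K$ be a sum of terms acting on at most two vertices each. Suppose that, whenever $f_u\ne0$, the norms of the terms acting on $u$ add up to at most $\Gamma$. Then $c(X)\le8\Gamma\sum_uf_u^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Diagonalize $\rho$, with eigenvalues $\pi_i$. Put $y_{ij}=\log(\pi_i/\pi_j)$ and $w_{ij}=|X_{ij}|^2\int_0^1\pi_i^\theta\pi_j^{1-\theta}d\theta$. Then $(X,X)=\sum w_{ij}$, $\av{X^2}=\sum w_{ij}\frac{y_{ij}}2\coth\frac{y_{ij}}2$, and
\begin{equation}\label{eq:c}
c(X)=\sum_{i,j}|X_{ij}|^2(\pi_i-\pi_j)\log\frac{\pi_i}{\pi_j}=\sum_{i,j} w_{ij}y_{ij}^2.
\end{equation}
So (i) follows from $y\coth y\le1+y^2/3$. For (ii), a term $Y$ acting on $\{u,v\}$ satisfies $\|[X,[X,Y]]\|\le4\|Y\|(|f_u|+|f_v|)^2\le8\|Y\|(f_u^2+f_v^2)$, and we sum over the terms.
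\end{proof}

\begin{lemma}\label{lem:words}
Let $X_1,\dots,X_r$ be Hermitian with norm at most $1$, where $r\ge1$. Let $\theta_0,\dots,\theta_r>0$ add up to $1$, and set $\mathcal T:=\Tr(\rho^{\theta_0}X_1\rho^{\theta_1}\cdots X_r\rho^{\theta_r})$.
\begin{itemize}
\item[(i)] If $\av{X_i^2}\le\delta$ for all $i$, then $|\mathcal T|\le\delta^{1/(2r)}$.
\item[(ii)] For fixed $r$ and $\theta_0,\dots,\theta_r$, the difference $\mathcal T-\av{X_1\cdots X_r}$ tends to $0$ as $\max_ic(X_i)\to0$, uniformly in the matrices and in their dimension.
\end{itemize}
\end{lemma}

\begin{proof}
We use the three lines theorem for Schatten norms \cite{Sim2}. Let $\Phi$ be a bounded analytic matrix function on the strip $0\le\operatorname{Re}z\le\frac12$, with $\|\Phi(iy)\|\le M_0$ and $\|\Phi(\frac12+iy)\|_2\le M_1$ for all real $y$. Then $\|\Phi(\theta)\|_{1/\theta}\le M_0^{1-2\theta}M_1^{2\theta}$ for $0<\theta\le\frac12$.

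Taking $\Phi(z)=\rho^zX_i$ gives $\|\rho^\theta X_i\|_{1/\theta}\le\av{X_i^2}^\theta$. Merge $\rho^{\theta_r}$ with $\rho^{\theta_0}$ by cyclicity of the trace. Then some $X_i$ is preceded by a power of $\rho$ with exponent at least $1/r$. H\"older's inequality and the last bound, with $\theta=1/(2r)$, prove (i).

Next take $\Phi(z)=[\rho^z,X_i]/(1+z)$, for which $M_0=2$ is admissible. If $\operatorname{Re}z=\frac12$ and $\pi\ge\pi'>0$, the Cauchy--Schwarz inequality gives
\[
|\pi^z-\pi'^z|^2\le|z|^2\Bigl(\int_{\pi'}^{\pi}v^{-1/2}dv\Bigr)^2\le|z|^2(\pi-\pi')\log\frac\pi{\pi'}.
\]
By \eqref{eq:c} we can take $M_1=c(X_i)^{1/2}$. Thus $\|[\rho^\theta,X_i]\|_{1/\theta}\le3c(X_i)^\theta$ for $\theta\le\frac12$. Split each $\rho^{\theta_j}$ into two equal factors, and move all these factors to the left. By H\"older's inequality, exchanging $\rho^{\theta_j/2}$ with $X_i$ changes the trace by at most $3c(X_i)^{\theta_j/2}$. This proves (ii).
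\end{proof}

\section{Construction of the graph}\label{sec:constr}

We build the graph in three stages, and state after each one what we need to know about it.

\subsection{The tile: construction, notation and behavior}

For a finite bipartite graph $T$ with a root $o$, define its \emph{response} by
\[
\psi_T(b):=\log\frac{\Tr e^{K_T+b\cdot s_o}}{\Tr e^{K_T}},\qquad b\in\R^N.
\]
By rotation invariance, $\av{s_o}_T=0$ and $\psi_T$ depends only on $|b|$. In particular, it is unchanged if all signs are reversed. Since $(b\cdot s_o)^2=|b|^2$, inequality \eqref{eq:PB} and the Golden--Thompson inequality give
\begin{equation}\label{eq:apriori}
0\le\psi_T(b)\le\log\cosh|b|\le|b|^2/2.
\end{equation}
The responses of a free spin and of a classical rotor are
\[
\psif(b):=\log\cosh|b|,\qquad\psir(b):=\log\int e^{b\cdot\omega}\,d\omega,
\]
where $d\omega$ is the uniform probability measure on the unit sphere of $\R^N$.

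The \emph{tile} $T(n,M)$ consists of $M$ disjoint copies of $K_{n,n}$ and a root $o$, which is joined to all $n$ left vertices of every copy.

\begin{proposition}\label{prop:tile}
For every $\varepsilon\in(0,1)$ there are $M$ and $n_0$ such that the following hold for $n\ge n_0$, $T=T(n,M)$ and $|b|\le4$.
\begin{itemize}
\item[(i)] If $\beta n\le1-\varepsilon$, then $|\psi_T(b)-\psif(b)|\le\varepsilon$.
\item[(ii)] If $1+\varepsilon\le\beta n\le4$, then $|\psi_T(b)-\psir(b)|\le\varepsilon$.
\end{itemize}
\end{proposition}

\subsection{Behavior of the model on a cell}

Let $T_1,\dots,T_D$ be finite, connected, rooted bipartite graphs. Take a copy of $K_{D,D}$, whose vertices we call \emph{hubs}. For each $i$, glue one copy of $T_i$ by its root to the $i$-th left hub, and another copy to the $i$-th right hub. The resulting bipartite graph $Q$ is a \emph{cell of size $D$}.

Let $L$ and $R$ be the averages of $s_u$ over the left and the right hubs. For a vector of operators we write $|L|^2=\sum_\alpha(L^\alpha)^2$. Set
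\begin{equation}\label{eq:g}
\Psi(b):=\frac1D\sum_{i=1}^D\psi_{T_i}(b),\qquad g(\tau):=\max_{|b|\le\tau}\Bigl(\Psi(b)-\frac{|b|^2}{2\tau}\Bigr).
\end{equation}
Here $\Psi$ is always computed at the given $\beta$, whatever the value of $\tau$.

\begin{proposition}\label{prop:mf}
Let $t:=D\beta\le4$. Then
\[
\av{|L|^2}_Q\ge\frac{2g(t)}t,\qquad\text{and}\qquad\av{|L|^2}_Q\le\frac{2g(\tau)+CD^{-1/2}}{\tau-t}\quad\text{for }t<\tau\le4.
\]
The constant $C$ depends only on an upper bound for $\beta$ times the largest degree of a hub.
\end{proposition}

Given a set $P$ of $p$ left hubs, which we call \emph{ports}, define $A:=\frac1p\sum_{u\in P}s_u$. The next statement is the counterpart of Theorem \ref{thm:main} for one cell. It is important that $a$ does not depend on $\delta$ or $\Lambda$.

\begin{proposition}\label{prop:cell}
Let $I_\pm$ be as in Theorem \ref{thm:main}. There is $a\in(0,1)$ such that for all $\delta,\Lambda>0$ there is $\Gamma<\infty$ with the following property. For arbitrarily large $D$, there are a cell $Q$ of size $D$, whose hubs have degree at most $\Gamma D$, and a set of $p$ ports with $\Lambda D\le p^2\le\frac43\Lambda D$, such that
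\[
\av{|A|^2}_Q\ge a\quad\text{if }D\beta\in I_+,\qquad\qquad\av{|A|^2}_Q\le\delta\quad\text{if }D\beta\in I_-.
\]
\end{proposition}

\subsection{The infinite graph $\G$}

Given a cell $Q$ with ports $P$, place a copy of $Q$ at each $x\in\Z^3$. Whenever $x$ and $y$ are nearest neighbors, join every port at $x$ to every port at $y$. The resulting graph $\G$ is connected, simple and $\Z^3$-periodic. It is bipartite, with $\operatorname{sgn}(x,u)=(-1)^{x_1+x_2+x_3}\operatorname{sgn}(u)$, because all ports lie in the same class of $Q$.

\begin{proposition}\label{prop:lattice}
\begin{itemize}
\item[(i)] For every $a\in(0,1)$ there is $\Lambda>0$ with the following property, for all $Q$, $P$ and $\beta$. If $\av{|A|^2}_Q\ge a$, $\beta p^2\ge\Lambda$, and $\beta\deg_\G(u)\le p/\Lambda$ for every port $u$, then the model on $\G$ has long-range order.
\item[(ii)] For every $\Lambda'>0$ there is $\delta>0$ with the following property, for all $Q$, $P$ and $\beta$. If $\av{|A|^2}_Q\le\delta$ and $\beta p^2\le\Lambda'$, then the model on $\G$ has exponential decay.
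\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We choose the parameters in the following order. Take $a$ from Proposition \ref{prop:cell}, then $\Lambda$ from Proposition \ref{prop:lattice}(i), and then $\delta$ from Proposition \ref{prop:lattice}(ii) with $\Lambda'=4\Lambda$. Proposition \ref{prop:cell} now provides $\Gamma$, and cells with $D$ and $p$ arbitrarily large. Fix one with $p\ge\Lambda(3\Gamma+18)$, and build $\G$ from it.

If $D\beta\in(1,N)$, then $\Lambda\le\beta p^2\le4\Lambda$. Since $p\le D$, every port satisfies
\[
\beta\deg_\G(u)\le\tfrac3D(\Gamma D+6p)\le3\Gamma+18\le p/\Lambda.
\]
So part (i) of Proposition \ref{prop:lattice} applies when $D\beta\in I_+$, and part (ii) applies when $D\beta\in I_-$.
\end{proof}

\begin{remark}
The proofs of Propositions \ref{prop:tile}--\ref{prop:cell} and \ref{prop:lattice}(ii) apply without change to the Heisenberg ferromagnet, where $N=3$ and all signs are $+1$. Proposition \ref{prop:lattice}(i) uses reflection positivity, which is not available there, and we do not claim Theorem \ref{thm:main} for that model. The recent proof of ferromagnetic order \cite{OAI} is stated for $\Z^d$ at sufficiently low temperature, so it does not supply the missing step.
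\end{remark}

\section{Analysis of the model on the cell and on the tile}\label{sec:tile}

We begin with Proposition \ref{prop:mf}, because the graphs $K_{n,n}$ inside a tile are themselves cells.

\subsection{Proof of Proposition \ref{prop:mf}}

Write $K_Q=K_0+tD\,L\cdot R$, where $K_0=K^{\mathrm l}+K^{\mathrm r}$ collects the edges of the left and of the right copies of the $T_i$. Let $Z=\Tr e^{K_Q}$ and $Z_0=\Tr e^{K_0}$. The components of $L$ commute with those of $R$, so
\begin{equation}\label{eq:LR}
L\cdot R\le\tfrac12\bigl(|L|^2+|R|^2\bigr).
\end{equation}
By symmetry, $\av{|L|^2}_Q=\av{|R|^2}_Q$.

\paragraph{Lower bound.}
In the Gibbs state of $K_0+Db\cdot(L+R)$ the two sides are independent, and $\av L=\av R=m$ with $m:=\nabla\Psi(b)$. Applying the first inequality of \eqref{eq:PB} in this state gives
\[
\log\frac Z{Z_0}\ge2D\Psi(b)+tD|m|^2-2Db\cdot m\ge2D\Bigl(\Psi(b)-\frac{|b|^2}{2t}\Bigr).
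\]
The second inequality of \eqref{eq:PB} and \eqref{eq:LR} give $\log(Z/Z_0)\le tD\av{|L|^2}_Q$. Maximizing over $b$ proves the lower bound. Taking $b=0$ also shows that $Z\ge Z_0$.

\paragraph{Upper bound.}
For $\nu\in\R^N$ define, with traces over the left side only,
\[
\mathcal P(\nu):=\frac1D\log\frac{\Tr\exp\bigl(K^{\mathrm l}+\frac{\tau D}2|L|^2+D\nu\cdot L\bigr)}{\Tr\exp K^{\mathrm l}} .
\]
Let $Y=\frac12(\tau-t)D(|L|^2+|R|^2)$. By \eqref{eq:PB}, $Z\ge Z_0$ and \eqref{eq:LR},
\begin{equation}\label{eq:toP}
(\tau-t)D\av{|L|^2}_Q=\av Y_Q\le\log\frac{\Tr e^{K_Q+Y}}{Z_0}\le2D\,\mathcal P(0).
\end{equation}

We bound $\mathcal P(0)$ by the approximating Hamiltonian method of Bogolyubov Jr.\ \cite{Bog}. Let $\av\cdot_\nu$ be the Gibbs state of the exponent in the numerator of $\mathcal P(\nu)$. Put $m=\av L_\nu=\nabla\mathcal P(\nu)$, so that $|m|\le1$. Then
\[
\Delta\mathcal P(\nu)=D\sum_\alpha(L^\alpha-m^\alpha,L^\alpha-m^\alpha)_\nu .
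\]
Since $|\partial_\alpha\mathcal P|\le1$, the average of $\Delta\mathcal P$ over the cube $[-D^{-1/2},D^{-1/2}]^N$ is at most $3D^{1/2}$. Fix $\nu$ in this cube with $\Delta\mathcal P(\nu)\le3D^{1/2}$.

In the exponent, the terms acting on a hub $u$ have total norm at most $3\beta\deg(u)+3\tau+|\nu|$, if we discard multiples of the identity. Lemma \ref{lem:harris}(ii) gives $c(L^\alpha-m^\alpha)=c(L^\alpha)=O(1/D)$. Lemma \ref{lem:harris}(i) then gives
\[
\av{|L-m|^2}_\nu=O(D^{-1/2}),
\]
with constants as in the statement. Now write the exponent as
\[
\Bigl(K^{\mathrm l}+\tau D\,m\cdot L-\frac{\tau D}2|m|^2\Bigr)+\Bigl(\frac{\tau D}2|L-m|^2+D\nu\cdot L\Bigr),
\]
and remove the second bracket using the second inequality of \eqref{eq:PB}. This yields
\[
\mathcal P(0)\le\mathcal P(\nu)+|\nu|\le\Psi(\tau m)-\frac\tau2|m|^2+O(D^{-1/2})\le g(\tau)+O(D^{-1/2}).
\]
Together with \eqref{eq:toP}, this completes the proof. \qed

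\subsection{Proof of Proposition \ref{prop:tile}}

\paragraph{One copy of $K_{n,n}$.}
This graph is a cell of size $n$ in which each $T_i$ is a single vertex, so $\Psi=\psif$. The corresponding function $g$ is nondecreasing, vanishes at $1$, and is positive on $(1,\infty)$. Put $\lambda=\beta n$ and $v:=g(1+\varepsilon)/2>0$. Proposition \ref{prop:mf}, with $\tau=1$ in the upper bound, gives
\begin{equation}\label{eq:Knn}
\av{|L|^2}\le\frac C{\varepsilon\sqrt n}\quad\text{if }\lambda\le1-\varepsilon,\qquad\quad\av{|L|^2}\ge v\quad\text{if }1+\varepsilon\le\lambda\le4.
\end{equation}

\paragraph{The field on the root becomes classical.}
Fix $M$, and consider any sequence of triples $(n,\beta,b)$ with $n\to\infty$, $\beta n\le4$ and $|b|\le4$. Pass to a subsequence along which $\lambda$, $b$ and all the moments $\av{L^{\alpha_1}\cdots L^{\alpha_r}}_{K_{n,n}}$ converge. We keep the names $\lambda$ and $b$ for the limits.

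We have $\|L^\alpha\|\le1$ and $\|[L^\alpha,L^{\alpha'}]\|\le2/n$. Hence the $L^\alpha$ define commuting self-adjoint elements in the $C^*$-algebra of bounded sequences of matrices modulo sequences tending to zero. The limiting moments define a state on the commutative algebra which they generate. By the Gelfand and Riesz representation theorems, they are the moments of a bounded random vector $\xi\in\R^N$. Its law is rotation invariant, because its moments are.

Let $K'$ be the sum of the operators $K_{K_{n,n}}$ over the $M$ copies in the tile, and let $L_1,\dots,L_M$ be their left averages. Then
\[
K_T+b\cdot s_o=K'+X\cdot s_o,\qquad X:=b+\beta n\,(L_1+\dots+L_M).
\]
Let $\rho$ be the Gibbs state of $K'$ on the $M$ copies, without the root. In this state the moments of $X$ converge to those of $b+B$, where $B:=\lambda(\xi_1+\dots+\xi_M)$ and the $\xi_j$ are independent copies of $\xi$. Moreover $\|X^\alpha\|\le4M+4$, and $c(X^\alpha)=O(M/n)$ by Lemma \ref{lem:harris}(ii).

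By \eqref{eq:Dyson}, with the trace in the denominator taken over the $M$ copies,
\[
\frac{\Tr e^{K_T+b\cdot s_o}}{\Tr e^{K'}}=\sum_{r\ge0}\sum_{\alpha_1,\dots,\alpha_r}\Tr_{\mathbb C^2}(s_o^{\alpha_1}\cdots s_o^{\alpha_r})\int\Tr\bigl(\rho^{\theta_0}X^{\alpha_1}\cdots X^{\alpha_r}\rho^{\theta_r}\bigr)\,d\theta .
\]
The integrands are bounded by $(4M+4)^r$. By Lemma \ref{lem:words}(ii) and dominated convergence, the right side tends to $\E\Tr_{\mathbb C^2}e^{(b+B)\cdot s_o}=2\,\E\cosh|b+B|$. Dividing by the same expression with $b=0$, we obtain
\begin{equation}\label{eq:limit}
e^{\psi_T(b)}\longrightarrow\frac{\E\cosh|b+B|}{\E\cosh|B|}.
\end{equation}

\paragraph{Below the threshold.}
If $\beta n\le1-\varepsilon$ along the sequence, then $B=0$ by \eqref{eq:Knn}. The limit in \eqref{eq:limit} is $e^{\psif(b)}$.

\paragraph{Above the threshold.}
If $\beta n\ge1+\varepsilon$ along the sequence, then $\E|B|^2\ge Mv$ by \eqref{eq:Knn}, so $\E\cosh|B|\ge Mv/2$. Let $\widetilde\E$ denote expectation under the law of $B$ reweighted by $\cosh|B|$. By rotation invariance, the limit in \eqref{eq:limit} equals $\widetilde\E\,G_{|B|}(b)$, where
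\[
G_y(b):=\int\frac{\cosh|b+y\omega|}{\cosh y}\,d\omega\in[e^{-4},e^4].
\]
As $y\to\infty$ we have $|b+y\omega|-y\to b\cdot\omega$, uniformly in $\omega$ and in $|b|\le4$. So there is $y_0=y_0(\varepsilon)$ such that $|\log G_y(b)-\psir(b)|\le\varepsilon/4$ for $y\ge y_0$. The reweighted probability of $\{|B|<y_0\}$ is at most $2\cosh(y_0)/(Mv)$. We can therefore choose $M$, depending only on $\varepsilon$, so that the logarithm of the limit in \eqref{eq:limit} is within $\varepsilon/2$ of $\psir(b)$.

Fix this $M$. If (i) or (ii) failed for infinitely many $n$, the argument above, applied to a sequence of violating triples, would give a contradiction. \qed

\section{Proof of Proposition \ref{prop:cell}}\label{sec:tune}

We first record that, for $(\psi,\kappa)=(\psif,1)$ and for $(\psi,\kappa)=(\psir,1/N)$,
\begin{equation}\label{eq:quad}
\frac\kappa2|b|^2-\frac18|b|^4\le\psi(b)\le\frac\kappa2|b|^2.
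\end{equation}
The lower bound follows from $e^{\psi(b)}\ge1+\kappa|b|^2/2$ and $\log(1+y)\ge y-y^2/2$. The upper bound follows by comparing power series. For the rotor, use that the $2j$-th moment of a coordinate of $\omega$ is $(2j-1)!!/\prod_{i<j}(N+2i)\le(2j-1)!!\,N^{-j}$.

\paragraph{Choice of the thresholds.}
Take a continuously differentiable function $f:[1,N]\to[-1,1]$ with $f=\pm1$ on $I_\pm$ and $f(1)=f(N)=0$. Fix $\eta\in(0,\frac12]$ so small that
\[
\chi(t):=\frac{1+\eta f(t)}t
\]
is strictly decreasing on $[1,N]$. Note that $\chi(1)=1$ and $\chi(N)=1/N$. Set $a:=\eta^2/200$, and fix an integer $k\ge12/\eta$. Define $1<t_1<\dots<t_k=N$ by $\chi(t_j)=1-\frac jk(1-\frac1N)$. Let $\kappa_j(t)$ be $1$ for $t<t_j$, and $1/N$ otherwise. Then
\begin{equation}\label{eq:step}
\Bigl|\frac1k\sum_{j=1}^k\kappa_j(t)-\chi(t)\Bigr|\le\frac1k\qquad\text{for }t\in[1,N].
\end{equation}

\paragraph{Choice of the tiles.}
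Now let $\delta$ and $\Lambda$ be given. Choose $0<\varepsilon\le\min\{\eta^2/300,\ \eta\delta/8\}$ so that the intervals $[(1-2\varepsilon)t_j,(1+2\varepsilon)t_j]$ are disjoint. Take $M$ from Proposition \ref{prop:tile}. Let $D$ be a large multiple of $k$, and put $n_j=\lceil D/t_j\rceil$. Form the cell $Q$ in which, for each $j$, exactly $D/k$ of the graphs $T_i$ equal $T(n_j,M)$. We say that their hubs have \emph{type} $j$. All hubs have degree at most $\Gamma D$, with $\Gamma:=M+1$.

Let $t=D\beta\in[1,N]$. Then $t/t_j\le\beta n_j\le t/t_j+3/D$. For large $D$, uniformly in $t$, Proposition \ref{prop:tile} applies to all types except at most one. It shows that on $\{|b|\le4\}$ the response of type $j$ is within $\varepsilon$ of $\psif$ if $t<t_j$, and within $\varepsilon$ of $\psir$ otherwise. For the exceptional type the error is at most $|b|^2/2$, by \eqref{eq:apriori}. With \eqref{eq:quad} and \eqref{eq:step}, we obtain for $|b|\le4$
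\begin{equation}\label{eq:Psi}
\Bigl(\chi(t)-\frac2k\Bigr)\frac{|b|^2}2-\frac{|b|^4}8-\varepsilon\le\Psi(b)\le\Bigl(\chi(t)+\frac2k\Bigr)\frac{|b|^2}2+\varepsilon .
\end{equation}
We also have $2/k\le\eta/6\le\eta/(2t)$.

\paragraph{The case $t\in I_+$.}
Here $\chi(t)-2/k-1/t\ge\eta/6$. Taking $|b|^2=\eta/3$ in \eqref{eq:g} and \eqref{eq:Psi} gives $g(t)\ge\eta^2/72-\varepsilon$. By Proposition \ref{prop:mf},
\[
\av{|L|^2}_Q\ge\frac23\Bigl(\frac{\eta^2}{72}-\frac{\eta^2}{300}\Bigr)\ge\frac{\eta^2}{150}.
\]

\paragraph{The case $t\in I_-$.}
Put $\tau=t/(1-\eta/2)$, so that $t+\eta/2\le\tau\le4$. Here $\chi(t)+2/k\le1/\tau$, and \eqref{eq:Psi} gives $g(\tau)\le\varepsilon$. By Proposition \ref{prop:mf},
\[
\av{|L|^2}_Q\le\frac{4\varepsilon+2CD^{-1/2}}\eta\le\frac\delta2+\frac{2C}{\eta\sqrt D},
\]
where $C$ depends only on $\Gamma$.

\paragraph{Choice of the ports.}
Let $q=\lceil\sqrt{\Lambda D}/k\rceil$ and $p=kq$. For large $D$ we have $q\le D/k$ and $\Lambda D\le p^2\le\frac43\Lambda D$. Take as ports $q$ left hubs of each type.

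For distinct left hubs $u$ and $v$, the number $\av{s_u\cdot s_v}_Q\in[-3,3]$ depends only on their types. Both $\av{|A|^2}_Q$ and $\av{|L|^2}_Q$ give weight $1/k^2$ to each ordered pair of types. Among pairs of equal type, the diagonal $u=v$ has proportion at most $1/q$ in both. Hence the two expectations differ by at most $6/q$. Since $q\to\infty$ as $D\to\infty$, the proposition follows. \qed

\section{Analysis of the model on the lattice: proof of Proposition \ref{prop:lattice}}\label{sec:lattice}

Fix an even $\ell\ge4$. The torus $(\Z/\ell\Z)^3$ has $V=\ell^3$ sites and $3V$ nearest-neighbor pairs, which we call \emph{bonds}. Let $A_x$ be the average of $s_u$ over the ports at $x$, and put $J:=\beta p^2$. Then
\[
K:=K_{\G_\ell}=K_0+W,\qquad W:=J\sum_{\text{bonds }xy}A_x\cdot A_y,
\]
where $K_0$ now denotes the sum of $K_Q$ over all the cells. In this section, $\av\cdot$ without a subscript is the Gibbs state of $K$.

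\subsection{Proof of part (i), long-range order}

We first show that the cells remain ordered when they are coupled, with a bound independent of $J$. We then use the infrared bound of \cite{DLS}. Assume from now on that $\Lambda\ge24/a$.

For a real function $f$ on the torus with $\sum_xf_x^2=1$, set $X_f:=\sum_xf_xA_x^1$. Lemma \ref{lem:harris}(ii), with $\Gamma=3p/\Lambda$, gives $c(X_f)\le24/\Lambda$. Therefore
\begin{equation}\label{eq:Xf}
\av{X_f^2}\le(X_f,X_f)+2/\Lambda .
\end{equation}
The same bound holds for $A^1$ in an isolated cell.

\paragraph{Step 1, order within a cell.}
In an isolated cell, rotation invariance gives $\av{(A^1)^2}_Q\ge a/3$, and so $(A^1,A^1)_Q\ge a/4$. The function $\varphi(h):=\log(\Tr e^{K_Q+hA^1}/\Tr e^{K_Q})$ is convex, even, and vanishes at $0$. Fix $h=a/16$. By \eqref{eq:Dyson},
\[
e^{\varphi(h)}\ge1+\frac{ah^2}8-\sum_{r\ge3}\frac{h^r}{r!}\ge1+h^3 .
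\]
Hence $m:=\varphi'(h)\ge\varphi(h)/h\ge h^2/2$. Also $m\le1$.

In the Gibbs state of $K_0+h\sum_xA_x^1$ the cells are independent, and each $A_x$ has mean $(m,0,\dots,0)$. The two inequalities of \eqref{eq:PB} give
\[
V\bigl(\varphi(h)-hm+3Jm^2\bigr)\le\log\frac{\Tr e^K}{\Tr e^{K_0}}\le\av W\le3J\sum_x\av{|A_x|^2}.
\]
Since $\varphi(h)-hm\ge-1$ and $J\ge\Lambda$, rotation invariance yields
\begin{equation}\label{eq:local}
\frac1V\sum_x\av{(A_x^1)^2}\ge\frac{h^4}{12}-\frac1\Lambda .
\end{equation}

\paragraph{Step 2, the infrared bound.}
We recall the argument of \cite{DLS}, to check that it allows a whole cell at each site. Its input is the following inequality \cite{DLS,FILS}, which comes from the Lie--Trotter formula and the Cauchy--Schwarz inequality. For real square matrices $U,U',C_i,C_i'$ of the same size, not necessarily symmetric,
\begin{equation}\label{eq:RP}
\bigl(\Tr e^{U\otimes1+1\otimes U'+\sum C_i\otimes C_i'}\bigr)^2\le\Tr e^{U\otimes1+1\otimes U+\sum C_i\otimes C_i}\ \Tr e^{U'\otimes1+1\otimes U'+\sum C_i'\otimes C_i'} .
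\end{equation}

We may assume that the ports have sign $+1$ in $Q$. Let $\Sigma^\alpha$ be the average of $\sigma_u^\alpha$ over the ports. Conjugate by $\sigma^3$ at every vertex of every cell with $x_1+x_2+x_3$ odd. This leaves each $K_Q$ unchanged, and $K_Q$ is a real matrix. In every cell, $A^1_x$ and $A_x^2$ become the real matrices $\Sigma^1$ and $\Sigma^2$. If $N=3$, then on each bond $A_x^3A_y^3=(i\Sigma^3)_x(i\Sigma^3)_y$, and $i\Sigma^3$ is real.

For a real function $f$ on the torus, define
\[
Z(f):=\Tr\exp\Bigl(K+J\sum_{xy}(f_x-f_y)(A_x^1-A_y^1)-\frac J2\sum_{xy}(f_x-f_y)^2\Bigr).
\]
The first components contribute to the exponent, on the bond $xy$, the term
\[
J(A_x^1-f_x)(A_y^1-f_y)+\frac J2\sum_{z\in\{x,y\}}\bigl((A_z^1)^2-(A_z^1-f_z)^2\bigr).
\]
Cut the torus into two halves by a pair of opposite planes which bisect bonds, and identify the halves by reflection. The exponent then has the form on the left of \eqref{eq:RP}. Thus $Z(f)^2\le Z(f^+)Z(f^-)$, where $f^+$ and $f^-$ are the reflection-symmetric functions which agree with $f$ on the two halves, respectively.

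The function $Z$ is continuous, depends only on the gradient of $f$, and tends to $0$ as this gradient tends to infinity. Among its maximizers, choose $f$ with the fewest bonds on which $f_x\ne f_y$. If there were such a bond, we could cut through it. Both $f^\pm$ would be maximizers, and one of them would have fewer such bonds. So the maximum is attained at constants, and $Z(f)\le Z(0)$ for all $f$.

Let $f$ be a real normalized eigenvector of the graph Laplacian of the torus, with eigenvalue $E_f>0$. Then $Z(\zeta f)=e^{-\zeta^2JE_f/2}\Tr e^{K+\zeta JE_fX_f}$, and $\av{X_f}=0$. Expanding $Z(\zeta f)\le Z(0)$ to second order in $\zeta$ gives
\begin{equation}\label{eq:IR}
(X_f,X_f)\le\frac1{JE_f}\le\frac1{\Lambda E_f}.
\end{equation}

\paragraph{Step 3, conclusion.}
Let $f$ run over a real orthonormal basis of eigenvectors, so that $\sum_fX_f^2=\sum_x(A_x^1)^2$. The constant eigenvector contributes $V\bar A^2$, where $\bar A:=V^{-1}\sum_xA_x^1$. Since the dimension is three, $C_*:=\sup_\ell V^{-1}\sum_{E_f>0}1/E_f$ is finite. By \eqref{eq:Xf}, \eqref{eq:local} and \eqref{eq:IR},
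\[
\av{\bar A^2}\ge\frac{h^4}{12}-\frac{C_*+3}\Lambda\ge\frac{h^4}{24},
\]
provided that $\Lambda$ is large enough in terms of $a$ alone.

It remains to pass from the ports to all vertices. We claim that $\av{s_u\cdot s_v}=N\av{s_u^1s_v^1}\ge0$ for all $u,v$. To see this, start from the original operators and conjugate by $\sigma^3$ at all vertices of sign $-1$. Use a product basis in which $\sigma^3$ is diagonal and $\sigma^1$ has nonnegative entries. In this basis $K$ has nonnegative off-diagonal entries. So both $e^K$ and $s_u^1s_v^1$ have nonnegative entries, which proves the claim. Keeping only pairs of ports, we find
\[
\frac1{|V(\G_\ell)|^2}\sum_{u,v}\av{s_u\cdot s_v}\ge\frac{p^2}{|V(Q)|^2}\av{\bar A^2}\ge\frac{p^2h^4}{24\,|V(Q)|^2}.
\]
The right side does not depend on $\ell$. \qed

\subsection{Proof of part (ii), exponential decay}

Set $\gamma:=7^{-6}e^{-70\Lambda'-1}$ and $\delta:=\inf_{r\ge1}(\gamma e^r)^{2r}>0$, so that
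\begin{equation}\label{eq:delta}
\delta^{1/(2r)}\le\gamma e^r\qquad\text{for all }r\ge1.
\end{equation}
Let $u$ and $v$ lie in the cells at two different sites $x$ and $y$, and let $O=s_u^\alpha s_v^\alpha$.

\paragraph{Step 1, reduction to connected sets of bonds.}
For a set $\mathcal B$ of bonds, let $W_{\mathcal B}$ be the corresponding part of $W$, and define
\[
Z_O(\mathcal B):=\frac{\Tr(Oe^{K_0+W_{\mathcal B}})}{\Tr e^{K_0}},\qquad w_O(\mathcal B):=\sum_{\mathcal B'\subseteq\mathcal B}(-1)^{|\mathcal B\setminus\mathcal B'|}Z_O(\mathcal B').
\]
Define $Z_1$ and $w_1$ in the same way, with the identity in place of $O$. If $\mathcal E$ is the set of all bonds, then $\av O=\sum_{\mathcal B}w_O(\mathcal B)/Z_1(\mathcal E)$.

Let $S$ be a set of sites containing $x$. Suppose that the bonds of $\mathcal B_1$ lie within $S$, and those of $\mathcal B_2$ within $S^c$. Then the trace defining $Z_O(\mathcal B_1\cup\mathcal B_2)$ factorizes. It equals $Z_O(\mathcal B_1)Z_1(\mathcal B_2)$ if $y\in S$. It vanishes if $y\notin S$, because $s_u^\alpha$ has mean zero in a rotation-invariant state. By inclusion--exclusion, the same two statements hold with $w$ in place of $Z$.

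Group the sets $\mathcal B$ according to their connected component $\mathcal C$ at $x$, whose set of sites we denote by $S=S(\mathcal C)$. Writing $\mathcal E(S^c)$ for the bonds within $S^c$, we obtain
\[
\av O=\sum_{\substack{\mathcal C\text{ connected}\\ x,y\in S(\mathcal C)}}w_O(\mathcal C)\,\frac{Z_1(\mathcal E(S^c))}{Z_1(\mathcal E)}.
\]
In the Gibbs state of $K_0+W_{\mathcal E(S^c)}$, each missing bond has an endpoint in an isolated cell, so its term has mean zero. By \eqref{eq:PB}, the last fraction is at most $1$.

\paragraph{Step 2, bounding the weights.}
Expand $Z_O$ by \eqref{eq:Dyson}, and write each interaction as a sum of terms $JA_z^{\alpha'}A_{z'}^{\alpha'}$. Then $w_O(\mathcal C)$ is the sum of the terms in which the set of bonds used is exactly $\mathcal C$.

Consider a term in which each $e\in\mathcal C$ is used $r_e\ge1$ times. Put $r=\sum_er_e$ and $r_z=\sum_{e\ni z}r_e$, so that $\sum_zr_z=2r$. The trace is a product over the cells. Cells outside $S$ contribute $1$. The cells at $x$ and $y$ contribute at most $1$ in absolute value, by H\"older's inequality. Any other $z\in S$ contributes at most $\delta^{1/(2r_z)}\le\gamma e^{r_z}$, by Lemma \ref{lem:words}(i) and \eqref{eq:delta}.

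There are $r!/\prod_er_e!$ orderings of the bonds and at most $3^r$ choices of components, and the simplex has volume $1/r!$. Since $|\mathcal C|\le3|S|$ and $J\le\Lambda'$,
\[
|w_O(\mathcal C)|\le\gamma^{|S|-2}\Bigl(\sum_{j\ge1}\frac{(3e^2J)^j}{j!}\Bigr)^{|\mathcal C|}\le\gamma^{|S|-2}e^{70\Lambda'|S|}.
\]

\paragraph{Step 3, conclusion.}
A connected set of bonds with $j$ sites, one of which is $x$, is the trace of a walk from $x$ with at most $6j$ steps. So there are at most $7^{6j}$ such sets. If $y$ is also one of the sites, then $j>\operatorname{dist}(x,y)$. By the choice of $\gamma$,
\[
|\av{s_u^\alpha s_v^\alpha}|\le\gamma^{-2}\sum_{j>\operatorname{dist}(x,y)}e^{-j}\le\gamma^{-2}e^{-\operatorname{dist}(x,y)}.
\]
This bound is trivial when $x=y$. Finally, the distance between $u$ and $v$ in $\G_\ell$ is at most $\operatorname{dist}(x,y)+2\operatorname{diam}Q$. This proves exponential decay, uniformly in $\ell$. \qed

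\end{document}
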